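\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\ccc}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}

\title{Daykin's conjecture for 4-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that any four members of a family $\ff\subset 2^{[n]}$ share an element. We show that some element is missing from at most $2^{n-5}$ members, and we describe the families for which this is sharp. This settles the case $r=4$ of a conjecture of Daykin on $r$-wise intersecting families, previously known for $r\ge 5$. The last case, $r=3$, remains open. We prove it for families with more than $2^{n-2}$ members, and up to a factor $40/33$ in general.
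\end{abstract}
\maketitle

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $2^X$ for the collection of all subsets of a set $X$. The \emph{density} of a family $\ff\subset 2^X$ is $\mu(\ff):=|\ff|/2^{|X|}$.

\begin{defn}
Families $\ff_1,\ldots,\ff_r$ are \emph{cross-$t$-intersecting} if $|F_1\cap\ldots\cap F_r|\ge t$ for every choice of $F_i\in\ff_i$. A family is \emph{$r$-wise $t$-intersecting} if $r$ copies of it are cross-$t$-intersecting.
\end{defn}

We drop $t$ from these terms when $t=1$. A family is \emph{trivial} if some element lies in all its members. Trivial families are $r$-wise intersecting for every $r$ and can have density $1/2$. All other $r$-wise intersecting families are much smaller once $r\ge3$.

\begin{thm}[Brace--Daykin \cite{BD}]\label{thmbd}
If $\ff\subset 2^{[n]}$ is non-trivial and $r$-wise intersecting, then $\mu(\ff)\le (r+2)2^{-r-1}$.
\end{thm}

It is natural to ask how far from trivial such a family can be, that is, how many members one may have to delete to make it trivial.

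\begin{defn}
The \emph{diversity} of $\ff\subset 2^{[n]}$ is $\gamma(\ff):=\min_{i\in[n]}|\{F\in\ff: i\notin F\}|$.
\end{defn}

\textbf{Example.} For an $(r+1)$-element set $Y\subset[n]$ put
$$\bb(Y):=\{F\subset[n]:|F\cap Y|\ge r\}.$$
This family is $r$-wise intersecting, attains the bound of Theorem~\ref{thmbd} and has diversity $2^{n-r-1}$.

\smallskip
Daykin conjectured that this is the largest possible diversity (see \cite{DF} and \cite[Conjecture~1]{FK2}). His formulation concerns the minimum degree of the family of complements.

\begin{conj}[Daykin]\label{conj}
If $r\ge3$ and $\ff\subset 2^{[n]}$ is $r$-wise intersecting, then $\gamma(\ff)\le 2^{n-r-1}$.
\end{conj}

For $r=2$ the inequality fails, as the diversity can be $(1-o(1))2^{n-2}$. Daykin and Frankl \cite{DF} proved the conjecture for large $r$ in 1982, and Frankl \cite{F91} proved it for all $r\ge5$ in 1991. To our knowledge the cases $r=3$ and $r=4$ have stayed open since then, cf.~\cite{FK2}. Our main result settles the second one.

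\begin{thm}\label{thm4}
If $\ff\subset 2^{[n]}$ is $4$-wise intersecting, then
\begin{equation}\label{eqmain}
\gamma(\ff)\le 2^{n-5}.
\end{equation}
Equality holds if and only if $\{F\subset[n]:|F\cap Y|=4\}\subset\ff\subset\bb(Y)$ for some $5$-element set $Y$.
\end{thm}

We could not settle the case $r=3$. What we can prove there is the following.

\begin{thm}\label{thm3}
Let $\ff\subset 2^{[n]}$ be $3$-wise intersecting.
\begin{itemize}
\item[(i)] If $|\ff|>2^{n-2}$, then $\gamma(\ff)\le 2^{n-4}$.
\item[(ii)] In all cases $\gamma(\ff)\le \frac5{66}2^n=\frac{40}{33}2^{n-4}$.
\end{itemize}
\end{thm}

The best general bound for $r=3$ that we can extract from earlier work is $\frac{15}{188}2^n$. It follows by applying the eigenvalue bound for triangle-free graphs of Balogh, Clemen, Lidick\'y, Norin and Volec \cite{BCLNV} to a Cayley graph on $\mathbb F_2^n$.

The difficulty in Conjecture~\ref{conj} is that shifting, the usual tool for such problems, can decrease the diversity. We get around this with an idea from the paper \cite{FK} of Frankl and Kupavskii on incompatible intersection properties. One splits the family according to the traces on a few elements, so that the pieces can be shifted freely. If three pieces have a common element to spare, one of them is enlarged by its shadow. This doubles its size, while an inequality for three cross-intersecting families still applies. We use the idea through Lemma~\ref{lemfour}.

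The splitting has to be done along two-element sets that meet every member of $\ff$. To find such sets, and to deal with families of small density, we use Fourier coefficients. The starting point is a standard eigenvalue argument, of the kind applied to regular $3$-wise intersecting families by Chang \cite{Ch}. We sharpen it by using the positivity of higher moments, in the spirit of Delsarte's inequalities \cite{De}.

\section{Preliminaries}

Put $\overline X:=[n]\setminus X$. A family is an \emph{up-set} if it is closed under taking supersets. Passing to the generated up-set keeps the intersection properties and does not decrease the diversity. An up-set in $2^{[n]}$ is non-trivial exactly when it contains all $(n-1)$-element sets.

A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element not in that member. By the shifting operation (see \cite{F87}), cross-$t$-intersecting up-sets can be turned into shifted cross-$t$-intersecting up-sets with the same number of members of each size. In particular, non-trivial up-sets stay non-trivial. The same applies to a single $r$-wise $t$-intersecting up-set.

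Let $\sigma(\ff)$ consist of the members of $\ff$ and of all sets obtained from them by deleting one element. We need four known results. The first was deduced in \cite{FK} from a shadow theorem of Frankl \cite{F91b}.

\begin{thm}[\cite{F91b,FK}]\label{thmshadow}
If $\ff$ is a shifted $3$-wise $2$-intersecting up-set, then $|\sigma(\ff)|\ge2|\ff|$.
\end{thm}

\begin{thm}[Frankl \cite{F19}]\label{thmcross}
If $\aaa,\bb,\ccc\subset 2^{[n]}$ are cross-intersecting and each of them is non-trivial, then $\mu(\aaa)+\mu(\bb)+\mu(\ccc)<1$.
\end{thm}

\begin{thm}[Frankl \cite{F19}]\label{thm34}
If $\ff\subset 2^{[n]}$ is $3$-wise $4$-intersecting, then $\mu(\ff)\le 1/16$.
\end{thm}

The fourth was conjectured in \cite{FK}.

\begin{thm}[Banerjee \cite{Ba}]\label{thmban}
If $\ff\subset 2^{[n]}$ is $3$-wise intersecting and $2$-wise $3$-intersecting, then $\mu(\ff)\le1/4$.
\end{thm}

Shadows allow us to add a fourth family to Theorem~\ref{thmcross} at no cost.

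\begin{lem}\label{lemfour}
If $\aaa_1,\ldots,\aaa_4\subset 2^{[n]}$ are non-trivial cross-intersecting up-sets, then $\sum_{j=1}^4\mu(\aaa_j)<1$.
\end{lem}

\begin{proof}
We may assume that the families are shifted. Let $\ccc_j$ be the family of sets that belong to at least $j$ of them. Then $\ccc_4\subset\ccc_3\subset\ccc_2\subset\ccc_1$ are shifted non-trivial up-sets and $\sum|\ccc_j|=\sum|\aaa_j|$. Any sets $C_j\in\ccc_j$, $j\in[4]$, can be assigned greedily to four different indices $k$ so that each lies in its $\aaa_k$. Hence the $\ccc_j$ are cross-intersecting.

Since $\ccc_4$ contains all $(n-1)$-element sets, $\ccc_1,\ccc_2,\ccc_3$ are cross-$2$-intersecting. Therefore $\ccc_3$ is $3$-wise $2$-intersecting, and $\ccc_1,\ccc_2,\sigma(\ccc_3)$ are cross-intersecting. By Theorems~\ref{thmshadow} and~\ref{thmcross},
\[
\sum_{j=1}^4|\ccc_j|\le|\ccc_1|+|\ccc_2|+2|\ccc_3|\le|\ccc_1|+|\ccc_2|+|\sigma(\ccc_3)|<2^n.\qedhere
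\]
\end{proof}

The next lemma comes from a standard shifting argument, cf.~\cite{F87,F91}.

\begin{lem}\label{lem32}
If $\G\subset 2^{[n]}$ is a non-trivial $3$-wise $2$-intersecting up-set, then $\mu(\G)\le3/16$.
\end{lem}

\begin{proof}
Assume that $\G$ is shifted. The family $\{G\setminus\{1\}:1\in G\in\G\}$ is non-trivial and $3$-wise intersecting, so by Theorem~\ref{thmbd} it has at most $\frac5{16}2^{n-1}$ members. Now take three members of $\G$ avoiding $1$, and two common elements $i,j$ of them. Replacing $i$ by $1$ in the first set and $j$ by $1$ in the second decreases the size of the intersection by two. Thus the members avoiding $1$ form a $4$-intersecting family in the $3$-wise sense, and by Theorem~\ref{thm34} there are at most $\frac1{16}2^{n-1}$ of them. Adding the two bounds proves the lemma.
\end{proof}

For a non-trivial up-set $\ff\subset 2^{[n]}$, let $\Gamma$ be the graph on $[n]$ whose edges are the pairs that meet every member of $\ff$. Thus $\{i,j\}$ is a non-edge if and only if $\overline{\{i,j\}}\in\ff$. Once a set $V\subsetneq[n]$ has been fixed, we define for $S\subset V$
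$$\ff_S:=\{F\setminus V: F\in\ff,\ V\setminus F=S\}\subset 2^{[n]\setminus V}.$$
Note that the subscript lists the \emph{missing} elements. We abbreviate $\ff_{\{1\}}$ and $\ff_{\{1,3\}}$ to $\ff_1$ and $\ff_{13}$, and so on. The following facts are immediate from the definitions, and we often use them without reference.

\begin{obs}\label{obs}
Let $\ff$ be a non-trivial $r$-wise intersecting up-set. Then the $\ff_S$ are up-sets, and:
\begin{itemize}
\item[(a)] $\ff_T\subset\ff_S$ for $S\subset T$, and $\ff_S$ is empty if $S$ contains an edge of $\Gamma$;
\item[(b)] $\ff_\emptyset$ is non-trivial, and so is $\ff_i$ if all neighbours of $i$ lie in $V$;
\item[(c)] $\ff_{S_1},\ldots,\ff_{S_r}$ are cross-intersecting if $S_1\cup\ldots\cup S_r=V$;
\item[(d)] $\sum_{S\ni i}|\ff_S|\ge\gamma(\ff)$ for every $i\in V$.
\end{itemize}
\end{obs}

Finally, we set up the Fourier notation. For $S,X\subset[n]$ put $\chi_S(X):=(-1)^{|S\setminus X|}$, and let $\E$ denote the average over all $X\subset[n]$. The functions $\chi_S$ form an orthonormal basis. They satisfy $\chi_S\chi_T=\chi_{S\triangle T}$ and $\chi_S(\overline X)=(-1)^{|S|}\chi_S(X)$. Given a non-empty up-set $\ff$, put
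$$\alpha:=\mu(\ff),\qquad b_S:=\frac1{|\ff|}\sum_{F\in\ff}\chi_S(F),\qquad b_i:=b_{\{i\}},\qquad b:=\max_i b_i,\qquad g:=\sum_{S\subset[n]}b_S^2\chi_S.$$
Exactly $\frac{1-b_i}2|\ff|$ members avoid $i$, whence
\begin{equation}\label{eqgamma}
\gamma(\ff)=\alpha(1-b)2^{n-1}.
\end{equation}

\begin{lem}\label{lemfourier}
\textup{(i)} If $i\in S$, then $|b_S|\le b_i$.

\textup{(ii)} We have $g\ge0$, $\E g=1$ and $g([n])=1/\alpha$. If $g(X)>0$, then $X\supset F\cap F'$ for some $F,F'\in\ff$.
\end{lem}

\begin{proof}
(i) Pair each member $F$ avoiding $i$ with $F\cup\{i\}\in\ff$. The values of $\chi_S$ on a pair cancel, and exactly $b_i|\ff|$ members are left unpaired.

(ii) Choose $F,F'\in\ff$ uniformly and independently, and put $Z:=\overline{F\triangle F'}$. Then $\chi_S(Z)=\chi_S(F)\chi_S(F')$ has expectation $b_S^2$. By Fourier inversion, $g(X)=2^n\Pr[Z=X]$. It remains to note that $Z\supset F\cap F'$, and that $Z=[n]$ if and only if $F=F'$.
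\end{proof}

\section{Proof of Theorem~\ref{thm4}}

Suppose that $\ff$ is $4$-wise intersecting and
\begin{equation}\label{eqassume}
\gamma(\ff)\ge2^{n-5}.
\end{equation}
It is enough to show that $\ff\subset\bb(Y)$ for some $5$-element set $Y$. Indeed, each element of $Y$ is avoided by exactly $2^{n-5}$ members of $\bb(Y)$. So \eqref{eqmain} follows, and \eqref{eqassume} forces $\ff$ to contain all sets with $|F\cap Y|=4$. Conversely, these sets alone already give diversity $2^{n-5}$.

Adding sets preserves \eqref{eqassume}, so we may assume that $\ff$ is a maximal $4$-wise intersecting family. In particular, it is an up-set. By \eqref{eqassume} it is non-trivial, and hence $n\ge5$. Assume for a contradiction that it is not contained in any $\bb(Y)$ with $|Y|=5$.

We begin with some estimates needed throughout. By Lemma~\ref{lemfourier}(ii), $g(X)$ and $g(\overline X)$ are never both positive, as this would give four members with empty intersection. Hence the function
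$$h(X):=\frac{g(X)-g(\overline X)}2=\sum_{|S|\text{ odd}}b_S^2\chi_S(X)$$
satisfies $|h(X)|=\frac12\big(g(X)+g(\overline X)\big)$. Putting $L:=\frac1{2\alpha}$, we obtain
\begin{equation}\label{eqh}
\E|h|=1\qquad\text{and}\qquad |h|\le\sum_{|S|\text{ odd}}b_S^2=h([n])=L.
\end{equation}
By \eqref{eqgamma} and \eqref{eqassume},
\begin{equation}\label{eqb}
0\le b\le1-\frac L8.
\end{equation}
Let $m:=\E h^2$. From \eqref{eqh}, \eqref{eqb} and Lemma~\ref{lemfourier}(i) we get
\begin{equation}\label{eqm}
1\le m=\sum_{|S|\text{ odd}}b_S^4\le Lb^2\le\psi(L),\qquad\text{where }\psi(x):=x\Big(1-\frac x8\Big)^2.
\end{equation}
The function $\psi$ is strictly decreasing on $[8/3,8]$ and $\psi(4)=1$. Therefore $L\le4$. The argument now splits according to the density of $\ff$.

\medskip
\textbf{Case 1. $\alpha\le 9/64$.} Here $32/9\le L\le4$, so $b\le5/9$ and $b^4<1/10$. We estimate $\E h^4$ in two ways.

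First, $\E h^4$ is the sum of $b_{S_1}^2b_{S_2}^2b_{S_3}^2b_{S_4}^2$ over all quadruples of odd sets with $S_1\triangle S_2\triangle S_3\triangle S_4=\emptyset$. All terms are non-negative. Keep only the quadruples that split into two pairs of equal sets, and write $m=1+v$ with $v\ge0$. This gives
\begin{equation}\label{eqlow}
\E h^4\ge3m^2-2\sum_{|S|\text{ odd}}b_S^8\ge3m^2-2b^4m\ge3m^2-\frac m5\ge\frac{14}5+\frac{29}5v.
\end{equation}
Second, substitute $x=|h|$ in the identity
$$x^4=1+4(x-1)+(x-1)^2(x^2+2x+3).$$
By \eqref{eqh} we have $\E(|h|-1)=0$, $\E(|h|-1)^2=v$ and $|h|\le L$. Thus $\E h^4\le1+(L^2+2L+3)v$. Comparing this with \eqref{eqlow}, we find
\begin{equation}\label{eqfinal}
\Big(L^2+2L-\frac{14}5\Big)v\ge\frac95.
\end{equation}
If $L\le11/3$, then the bracket is less than $18$, while \eqref{eqm} gives $v\le\psi(32/9)-1=\frac{71}{729}<\frac1{10}$. If $11/3\le L\le4$, then the bracket is less than $22$, while $v\le\psi(11/3)-1=\frac{131}{1728}<\frac2{25}$. Both possibilities contradict \eqref{eqfinal}.

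\medskip
\textbf{Case 2. $\alpha>9/64$.} We use two facts about the graph $\Gamma$, whose proofs are postponed.

\begin{prop}\label{propmany}
At least three vertices of $\Gamma$ are not isolated.
\end{prop}

\begin{prop}\label{propmatch}
Every vertex of $\Gamma$ has degree at most one.
\end{prop}

By these propositions we may assume that $\{1,2\}$ and $\{3,4\}$ are edges and that no other edge meets $V:=[4]$. Put $p:=\mu(\ff_\emptyset)$ and $s:=\sum_{i=1}^4\mu(\ff_i)$. The families $\ff_1,\ldots,\ff_4$ are non-trivial and cross-intersecting, so $s<1$ by Lemma~\ref{lemfour}. They are contained in $\ff_\emptyset$, so $s\le4p$. Consequently,
\begin{equation}\label{eqsingles}
s=\frac s4+\frac{3s}4<p+\frac34.
\end{equation}

Next, consider the members $F\in\ff$ for which $V\setminus F$ is $\emptyset$, $\{1,3\}$ or $\{2,4\}$. In these sets, identify $1$ with $3$ and $2$ with $4$. The result is a $4$-wise intersecting family on $n-2$ elements. It is non-trivial, because $\ff_\emptyset$ is non-trivial and $\{1,3\}$, $\{2,4\}$ are non-edges. By Theorem~\ref{thmbd} its density is at most $3/16$. The same applies to the pairs $\{1,4\}$ and $\{2,3\}$. Hence
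\begin{equation}\label{eqpairs}
p+\mu(\ff_{13})+\mu(\ff_{24})\le\frac34,\qquad p+\mu(\ff_{14})+\mu(\ff_{23})\le\frac34.
\end{equation}
Apart from the nine families above, all $\ff_S$ are empty. By \eqref{eqsingles} and \eqref{eqpairs},
$$16\alpha=\sum_{S\subset V}\mu(\ff_S)<p+\Big(p+\frac34\Big)+2\Big(\frac34-p\Big)=\frac94,$$
contrary to $\alpha>9/64$. It remains to prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{propmany}]
Call $i$ \emph{heavy} if $b_i\ge1/3$. For a heavy $i$, the family $\{F\setminus\{i\}:i\in F\in\ff\}\subset2^{[n]\setminus\{i\}}$ is a non-trivial up-set of density
$$\alpha(1+b_i)>\frac9{64}\cdot\frac43=\frac3{16}.$$
By Lemma~\ref{lem32} it is not $3$-wise $2$-intersecting. So the intersection of some three members of $\ff$ is contained in a pair $\{i,j\}$. This pair meets every member of $\ff$. Thus no heavy vertex is isolated.

Suppose that there are at most two heavy vertices. Theorem~\ref{thmbd} gives $L\ge8/3$, so $b\le2/3$ by \eqref{eqb}. Apart from at most two singletons, every odd set $S$ contains a vertex that is not heavy, and then $b_S^2\le1/9$ by Lemma~\ref{lemfourier}(i). Since $L<32/9$, we obtain from \eqref{eqh} and \eqref{eqm} that
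$$1\le m\le2\Big(\frac23\Big)^4+\frac L9<\frac{64}{81},$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmatch}]
Let $d$ be the maximum degree of $\Gamma$. We may assume that the neighbours of the vertex $1$ are $2,\ldots,d+1$. We rule out $d\ge4$, $d=3$ and $d=2$ in turn.

\smallskip
\emph{Suppose that $d\ge4$.} Every member avoiding $1$ contains $\{2,3,4,5\}$. There are only $2^{n-5}$ such sets, so by \eqref{eqassume} they all belong to $\ff$. In particular, $\{2,3,4,5\}\in\ff$. If $\{2,3\}$ were a non-edge, then
$$\{2,3,4,5\},\quad \overline{\{2,3\}},\quad \overline{\{4\}},\quad \overline{\{5\}}$$
would be four members with empty intersection. By symmetry, $[5]$ is a clique in $\Gamma$. This means that $\ff\subset\bb([5])$, which we have excluded.

\smallskip
\emph{Suppose that $d=3$.} Take $V=[4]$. By Observation~\ref{obs} and \eqref{eqassume}, $\ff_1$ is non-trivial and $\mu(\ff_1)\ge1/2$. If $V$ were a clique, the same would hold for $\ff_2,\ff_3,\ff_4$, contradicting Lemma~\ref{lemfour}. So we may assume that $\{2,3\}$ is a non-edge. For $A,A'\in\ff_1$, the three members $A\cup\{2,3,4\}$, $A'\cup\{2,3,4\}$ and $\overline{\{2,3\}}$ of $\ff$ intersect in $(A\cap A')\cup\{4\}$. Therefore
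\begin{equation}\label{eqtrans}
(A\cap A')\cup\{4\}\ \text{ meets every member of }\ff.
\end{equation}
Since $\ff$ is non-trivial, $A\cap A'$ is never empty. As $\mu(\ff_1)\ge1/2$, it follows that $\ff_1$ contains exactly one set from each complementary pair of subsets of $[n]\setminus V$.

Let $A$ be a minimal member of $\ff_1$ and let $x\in A$. The complement $A'$ of $A\setminus\{x\}$ in $[n]\setminus V$ belongs to $\ff_1$, and $A\cap A'=\{x\}$. By \eqref{eqtrans}, $x$ is a neighbour of $4$. The vertex $4$ is adjacent to $1$, so it has at most two neighbours outside $V$. Thus the minimal members of $\ff_1$ form an intersecting antichain on at most two elements. Such an antichain consists of a single non-empty set. Hence $\ff_1$ is trivial, a contradiction.

\smallskip
\emph{Suppose that $d=2$.} Take $V=[3]$. Now $\ff_1$ is non-trivial and $\mu(\ff_1)\ge1/4$. If $V$ were a clique, then $\ff_1,\ff_2,\ff_3,\ff_\emptyset$ would all be non-trivial and of density at least $1/4$, contradicting Lemma~\ref{lemfour}. So $\overline{\{2,3\}}\in\ff$. Intersecting with this member shows that
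\begin{equation}\label{eqcross}
\ff_1,\ \ff_\emptyset,\ \ff_\emptyset\ \text{ are cross-intersecting.}
\end{equation}
In particular, $\ff_1$ is $3$-wise intersecting. On the other hand, $\overline{\{1,2\}}\notin\ff$ and $\ff$ is maximal, so the intersection of some three members of $\ff$ is contained in $\{1,2\}$. Their traces on $[n]\setminus V$ lie in $\ff_\emptyset$ and have no common element. Therefore there is a set $B\in\ff_\emptyset\setminus\ff_1$.

By \eqref{eqcross}, the family $\ff_1\cup\{B\}$ is $3$-wise intersecting, and its density exceeds $1/4$. By Theorem~\ref{thmban} it has members $A,A'$ with $|A\cap A'|\le2$. We may take $A\in\ff_1$, since if $A=A'=B$, then any member of $\ff_1$ can replace $A$. Choose distinct $x,y\notin V$ with $A\cap A'\subset\{x,y\}$. The members $A\cup\{2,3\}$ and $A'\cup V$ of $\ff$ intersect within $\{2,3,x,y\}$, so this set cannot be split into two non-edges. That is, one of $\{2,x\},\{3,y\}$ is an edge, and so is one of $\{2,y\},\{3,x\}$. Each of $2$ and $3$ has at most one neighbour besides $1$. It follows that they have a common neighbour outside $V$, which we may call $4$.

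Since $d=2$, the cycle $1,2,4,3$ is a component of $\Gamma$. Let us now change $V$ to $[4]$. By Observation~\ref{obs} and \eqref{eqassume}, the new family $\ff_1$ is non-trivial and
$$2\mu(\ff_1)\ge\mu(\ff_1)+\mu(\ff_{14})\ge\frac12.$$
By symmetry, each of $\ff_1,\ldots,\ff_4$ is non-trivial and has density at least $1/4$. This contradicts Lemma~\ref{lemfour}.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

In both parts we may assume that $\ff$ is a non-trivial up-set. In particular, $n\ge4$.

\medskip
(i) Suppose that $|\ff|>2^{n-2}$ and $\gamma(\ff)>2^{n-4}$. We first show that no vertex of $\Gamma$ has two neighbours. Otherwise let $1$ be adjacent to $2$ and $3$, and take $V=[3]$. Then $\mu(\ff_1)>1/2$, so $\ff_1$ contains two disjoint sets. Hence $\{2,3\}$ is the intersection of two members of $\ff$, and so it is an edge. This gives $\mu(\ff_2)>1/2$ as well, so some member of $\ff_1$ is disjoint from some member of $\ff_2$. The corresponding members of $\ff$ intersect in $\{3\}$, which is impossible in a non-trivial $3$-wise intersecting family.

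By Theorem~\ref{thmban}, two members of $\ff$ have at most two common elements. Thus $\Gamma$ has an edge, say $V=\{1,2\}$. By the previous paragraph, $\ff_\emptyset,\ff_1,\ff_2$ are non-trivial. They are also cross-intersecting, and $\ff_{12}$ is empty. Theorem~\ref{thmcross} now gives
$$|\ff|=|\ff_\emptyset|+|\ff_1|+|\ff_2|<2^{n-2},$$
a contradiction.

\medskip
(ii) By (i) we may assume that $\alpha\le1/4$. Put
$$W:=\frac1\alpha-1=\sum_{S\ne\emptyset}b_S^2,\qquad c_S:=(-1)^{|S|+1}b_S,$$
so that $W\ge3$. By Lemma~\ref{lemfourier}(ii), $g(\overline F)=0$ for all $F\in\ff$. Averaging this over $\ff$ yields $\sum_{S\ne\emptyset}c_S^3=1$. Let $\mathcal S$ be the collection of non-empty sets $S$ with $c_S>0$, and define
$$M:=\sum_{S\in\mathcal S}c_S^3\ge1,\qquad u:=\sum_{S\in\mathcal S}c_S^2\chi_S.$$
The average of $u(\overline F)$ over $F\in\ff$ equals $-M$. Since the coefficients of $u$ are non-negative and $c_S\le b$, we also have
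$$u\le W,\qquad \E u=0,\qquad \E u^2\le bM,\qquad \E u^3\ge0.$$

Let $\varphi(x):=(W-x)(x-\frac13)^2$ for $x\le\frac13$, and $\varphi(x):=0$ for $x>\frac13$. This function is convex and non-negative. Applying Jensen's inequality to the values $u(\overline F)$, $F\in\ff$, we obtain
$$\alpha\varphi(-M)\le\E\varphi(u)\le\E\Big[(W-u)\Big(u-\frac13\Big)^2\Big]=\frac W9+\Big(W+\frac23\Big)\E u^2-\E u^3\le M\Big(\frac W9+\Big(W+\frac23\Big)b\Big).$$
Since $M\ge1$, we have $\alpha(W+M)\ge1$ and $(M+\frac13)^2\ge\frac{16}9M$. So the left-hand side is at least $\frac{16}9M$, and therefore $b\ge\frac{16-W}{9W+6}$. By \eqref{eqgamma},
$$\frac{\gamma(\ff)}{2^n}=\frac{1-b}{2(W+1)}\le\frac{5(W-1)}{3(W+1)(3W+2)}\le\frac5{66}.$$
The last inequality is equivalent to $(W-3)(3W-8)\ge0$, which holds because $W\ge3$. \qed

\end{document}
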